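\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{$p$-Adic Stability By The Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the bound of Caruso, Roe and Vaccon on the growth
of a solution of $f' = g \circ (f,h)$ over an ultrametric field. It
consists of one induction on the derivatives of $f$ at the origin. We also
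obtain the exact precision of a product of two $p$-adic matrices by a
direct computation, with no appeal to an inverse function theorem.
\end{abstract}

\section{Introduction}

A computation with $p$-adic numbers starts from approximate inputs, and one
has to know how many digits of its output can be trusted. Caruso, Roe and
Vaccon \cite{CRV14} answered this question to first order: if the error on
the input fills a small enough lattice, and the differential of the
operation is surjective, then the error on the output fills the image of
that lattice under the differential. They applied this principle to linear
algebra in \cite{CRV15}, and Lairez and Vaccon \cite{LV16} applied it to
differential equations.

The delicate point is the meaning of ``small enough''. For an analytic
operation $f$, it is controlled by the growing function $\Lambda(f)$. The
main theoretical result of \cite{CRV15}, its Proposition~2.4, bounds
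$\Lambda(f)$ when $f$ satisfies an equation $f' = g \circ (f,h)$. The proof,
which is the only one we know of, fills the appendix of that paper. It
expands a composite of two series with multinomial coefficients, bounds the
mixed terms by an induction with an auxiliary polynomial, deduces an
estimate for the homogeneous parts of the composite, and then solves a
recursive inequality weighted by factorials.

\smallskip

\noindent
{\bf Main Results.}
We reprove this bound as Theorem~\ref{theo:bound}, with the same constants
and for arbitrary Banach spaces. We estimate the \emph{derivatives} of $f$
at the origin, viewed as multilinear maps, instead of its homogeneous
parts. For these, the chain rule and the polarization formula have only the
coefficients $\pm 1$, so the ultrametric inequality applies term by term.
The composition estimate \cite[Proposition~A.1]{CRV15} and the multinomial
lemma behind it \cite[Lemma~A.2]{CRV15} are no longer needed, and a
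factorial is divided out only once, in the last line.

The result put forward in the introduction of \cite{CRV15} is the precision
of a matrix product, its Proposition~3.1. We treat it too, in
Proposition~\ref{prop:product}. The computation of the lattice was already
short. Our simplification is in the proof that this lattice is the true
precision, which in \cite{CRV15} rests on the Newton iteration of
\cite{CRV14} and on an effective version of it. The other examples of
\cite{CRV15} are not revisited.

The tools are classical. That derivatives at the origin inherit integrality
from a differential equation goes back to Hurwitz \cite{Hur99}, and
$p$-adic convergence of the solutions to Lutz \cite{Lut37}; see
\cite[\S 2]{Ter26} for a recent treatment of flows. The closest precedent
is \cite[Lemmas~6 and~7]{LV16}, where the higher differentials of one
particular map are bounded through a recursion with integer coefficients
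before dividing by factorials. Our induction is the counterpart of the one
on $\nm{n!\,f_n}$ in \cite[Lemma~A.3]{CRV15}, from which we also take the
choice of radii. What we add is that polarization lets this induction run
on derivatives for a general $g$, with no preparation.

\smallskip

\noindent
{\bf Organization of the paper.}
Section~\ref{ssec:growing} defines the growing function.
Section~\ref{ssec:bound} states the bound and derives the form in which it
is applied. Section~\ref{sec:matrices} deals with matrix products. The
proof of Theorem~\ref{theo:bound} is in Appendix~\ref{app:proof}, and uses
only the definitions of Section~\ref{sec:theory}.

\smallskip

\noindent
{\bf Notation.}
The field $K$ is complete for a nontrivial ultrametric absolute value
$\nm{\cdot}$, and $\OK$ is its ring of integers. All norms are ultrametric.
A product of two spaces carries the maximum norm. The norm of a multilinear
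map, or of a homogeneous polynomial, is its supremum when every argument
lies in the closed unit ball.

\section{Growth of analytic functions}
\label{sec:theory}

In this section and in the appendix, $K$ has characteristic $0$.

\subsection{The growing function}
\label{ssec:growing}

Let $u$ be a map between $K$-Banach spaces which is analytic near $0$.
Write $u = \sum_{n \geq 0} u_n$, with $u_n$ homogeneous of degree $n$. We
denote by $u^{(n)}$ the $n$-th derivative of $u$ \emph{at the origin}. It
is the continuous symmetric $n$-linear map such that
\begin{equation}
\label{eq:taylor}
u^{(n)}(x, \ldots, x) = n! \cdot u_n(x).
\end{equation}
We assume that the value group of $K$ is dense, or else that the norms on
our spaces take their values in $\nm{K}$. Rescaling the arguments then gives
$\nm{u_n(x)} \leq \nm{u_n} \cdot \nm{x}^n$, and
$\nm{L(x_1, \ldots, x_n)} \leq \nm{L} \cdot \nm{x_1} \cdots \nm{x_n}$ for
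multilinear $L$. The \emph{growing function} of $u$ is
\begin{equation}
\label{eq:Lambda}
\Lambda(u)(v) = \log \, \sup_{n \geq 0} \, \nm{u_n} \, e^{nv}
\qquad (v \in \R).
\end{equation}

This is the Legendre transform of the Newton polygon of $u$, which is the
description used in the appendix of \cite{CRV15}. The original definition
\cite[\S 3.2]{CRV14} assumes that $K$ is algebraically closed. It takes for
$e^{\Lambda(u)(v)}$ the supremum of $\nm{u(x)}$ on the ball $\nm{x} < e^v$,
or $+\infty$ if the series diverges somewhere on this ball. The two
definitions agree for such $K$ \cite[Proposition~3.9]{CRV14}.\footnote{Here
is a proof. If \eqref{eq:Lambda} is finite, the series converges on the
ball and is bounded there by $\sup_n \nm{u_n} e^{nv}$. Conversely, suppose
that it converges on the ball and is bounded by $c$. For $x$ in the ball
and an integer $N > n$ with $\nm{N} = 1$, the vector
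$N^{-1} \sum_{\zeta^N = 1} \zeta^{-n} u(\zeta x) = \sum_{j \geq 0}
u_{n+jN}(x)$ has norm at most $c$. Letting $N \to \infty$ gives
$\nm{u_n(x)} \leq c$. As the value group is dense,
$\nm{u_n} e^{nv} \leq c$.}

For a discretely valued field, as in \cite{CRV15}, this supremum has to be
taken over a completed algebraic closure (see Remark~\ref{rem:points}). Our
setting covers that reading, with arbitrary norms. It also covers the
Newton polygon computed over the discretely valued field itself.

\subsection{A bound from a differential equation}
\label{ssec:bound}

Let $E$, $F$ and $G$ be $K$-Banach spaces. Let $f$ (from $E$ to $F$), $h$
(from $E$ to $G$) and $g$ (from $F \times G$ to $\Hom(E,F)$) be defined and
analytic near the origin, and suppose that
\begin{equation}
\label{eq:ode}
f' = g \circ (f,h), \qquad f(0) = 0, \qquad h(0) = 0.
\end{equation}
Let $\Lambda_g, \Lambda_h : \R \to \R \cup \{+\infty\}$ be nondecreasing
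functions with $\Lambda(g) \leq \Lambda_g$ and $\Lambda(h) \leq \Lambda_h$.
Assume that $\Lambda_g$ takes a constant value $\mu \in \R$ on an interval
$(-\infty, \nu]$. Fix $\alpha$ such that $\nm{n!} \geq e^{-\alpha n}$ for
all $n$, and put\footnote{We set $\Lambda_g(+\infty) = +\infty$. Using the
limit of $\Lambda_g$ instead changes something only if $\Lambda_g$ is
bounded. Then $g$ is constant and $f$ is the linear map $g(0)$, so the
theorem is immediate, since $\alpha \geq 0$.}
\[
\Lambda_f(x) =
\begin{cases}
x + \alpha + \Lambda_g\big(\Lambda_h(x+\alpha)\big)
  & \text{if this number is at most } \nu, \\
+\infty & \text{otherwise.}
\end{cases}
\]
The following statement is \cite[Proposition~2.4]{CRV15}, without the
hypotheses made there that $\Lambda_g$ and $\Lambda_h$ are convex and that
$g(0) \neq 0$. Its proof is in Appendix~\ref{app:proof}.

\begin{theo}
\label{theo:bound}
The growing function of $f$ satisfies $\Lambda(f) \leq \Lambda_f$.
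\end{theo}

Precision estimates use the truncation
$\Lambda(f)_{\geq 2}(x) = \inf_{y \geq 0} \big(\Lambda(f)(x+y) - 2y\big)$.
We recover the bound \cite[Proposition~2.5]{CRV15} on it by taking
$a_0 = \Lambda_h^{-1}(\nu)$ below.

\begin{cor}
Suppose that $\Lambda_h(a_0) \leq \nu$, and set
$y_0 = \min(a_0 + \mu, \nu)$ and $x_0 = y_0 - \alpha - \mu$. For all
$x \leq x_0$, we have
$\Lambda(f)_{\geq 2}(x) \leq 2(x + \alpha + \mu) - y_0$.
\end{cor}

\begin{proof}
Since $x_0 + \alpha \leq a_0$, we have
$\Lambda_g(\Lambda_h(x_0+\alpha)) = \mu$, and so $\Lambda_f(x_0) = y_0$.
Choosing $y = x_0 - x$ in the infimum gives the bound
$y_0 - 2(x_0 - x) = 2(x+\alpha+\mu) - y_0$.
\end{proof}

\begin{rem}
\label{rem:points}
The statement would be false if $\Lambda$ were defined by a supremum over
$\Q_p$-points only. Let $q$ be a power of $p$ with $\nm{q} < e^{-\alpha}$.
The polynomial $P(z) = \binom z q$ maps $\Z_p$ to itself, with $P(0) = 0$
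and $P(q) = 1$. Let $m$ be a power of $p$ such that
$m P'(\Z_p) \subset p\Z_p$, and take $f(z) = z + P(z)^m$, $h(z) = z$ and
$g(y,z) = f'(z)$. Then $\nm{g} = 1$ on $\Z_p^2$. One could therefore choose
$\nu = 0$ and $\Lambda_h(v) = v$, with $\Lambda_g = 0$ on $(-\infty,0]$ and
$\Lambda_g = +\infty$ elsewhere. The bound at any $x$ with
$\log \nm{q} < x < -\alpha$ would give $\nm{f(q)} < 1$, whereas
$f(q) = q+1$ is a unit.
\end{rem}

\section{Matrix multiplication}
\label{sec:matrices}

Here $K$ is discretely valued, of any characteristic, with uniformizer
$\pi$. We abbreviate $M_{m,n}(\OK)$ to $M_{m,n}$. Let $A \in M_{r,s}$ and
$B \in M_{s,t}$ have Smith decompositions $A = U_A \Delta_A V_A$ and
$B = U_B \Delta_B V_B$. Let $a_1 \leq \cdots \leq a_r$ and
$b_1 \leq \cdots \leq b_t$ be the valuations of the diagonal entries of
$\Delta_A$ and $\Delta_B$, padded with $+\infty$ if necessary, and set
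$\pi^{+\infty} = 0$. The differential of multiplication at $(A,B)$ maps
$M_{r,s} \times M_{s,t}$ onto
\[
\mathcal L = A \cdot M_{s,t} + M_{r,s} \cdot B.
\]
Part (i) below is \cite[Proposition~3.1]{CRV15}, and our proof of it is the
original computation read in a basis. Part (ii) is the statement on
precision which is drawn from it there.

\begin{prop}
\label{prop:product}
{\rm (i)} The module $\mathcal L$ consists of the matrices $U_A M V_B$ with
$\val(M_{i,j}) \geq \min(a_i,b_j)$ for all $i$ and $j$. The length of
$M_{r,t}/\mathcal L$ is $\sum_{i,j} \min(a_i,b_j)$.

{\rm (ii)} If $N > \min(a_r,b_t)$, the set of all products $A'B'$ with
$A' \equiv A$ and $B' \equiv B \pmod{\pi^N}$ is exactly
$AB + \pi^N \mathcal L$.
\end{prop}

\begin{proof}
(i) Let $u_i$ be the columns of $U_A$ and $v_j$ the rows of $V_B$. The
matrices $u_i v_j$ form a basis of $M_{r,t}$. The columns of $A$ span the
same module as the $\pi^{a_i} u_i$, so $A \cdot M_{s,t}$ is spanned by the
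$\pi^{a_i} u_i v_j$. Likewise $M_{r,s} \cdot B$ is spanned by the
$\pi^{b_j} u_i v_j$. Both claims follow.

(ii) After transposing if necessary, $N > a_r$. The columns of $A$ then span
a module containing $\pi^{N-1} \OK^r$. Hence each $A' = A + \pi^N X$, with
$X \in M_{r,s}$, has the form $A(1 + \pi Z)$ with $Z \in M_{s,s}$. As
$1 + \pi Z$ is unimodular, $A' \cdot M_{s,t} = A \cdot M_{s,t}$, and so
\[
A' \cdot (B + \pi^N M_{s,t}) = AB + \pi^N (XB + A \cdot M_{s,t}).
\]
Take the union over $X$.
\end{proof}

\appendix

\section{Proof of Theorem \ref{theo:bound}}
\label{app:proof}

\subsection{Two identities for derivatives}

The first is the \emph{polarization formula}. For $n \geq 1$,
\[
u^{(n)}(x_1, \ldots, x_n) = \sum_{S \subset \{1, \ldots, n\}}
(-1)^{n - |S|} \, u_n\Big(\sum_{i \in S} x_i\Big).
\]
To check it, expand the right side using \eqref{eq:taylor}. A term which
omits some $x_j$ cancels between $S$ and $S \cup \{j\}$, and the $n!$
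remaining terms are equal. The unit ball is closed under addition and
$u^{(0)} = u_0$, so
\begin{equation}
\label{eq:polar}
\nm{u^{(n)}} \leq \nm{u_n} \qquad (n \geq 0).
\end{equation}

The second is the \emph{chain rule} of Fa\`a di Bruno. If $w(0) = 0$, then
\begin{equation}
\label{eq:chain}
(g \circ w)^{(n)}(x_1, \ldots, x_n) = \sum_{\{I_1, \ldots, I_k\}}
g^{(k)}\big(w^{(|I_1|)}(x_{I_1}), \ldots, w^{(|I_k|)}(x_{I_k})\big),
\end{equation}
where the sum runs over the partitions of $\{1, \ldots, n\}$ into nonempty
blocks and $x_I = (x_i)_{i \in I}$. Indeed, the left side is the coefficient
of $t_1 \cdots t_n$ in $g(w(\sum t_i x_i))$. Modulo the $t_i^2$, we have
$w(\sum t_i x_i) = \sum_{I \neq \emptyset} w^{(|I|)}(x_I) \prod_{i \in I}
t_i$. When this is substituted in
$g(y) = \sum_k g^{(k)}(y, \ldots, y)/k!$, each partition into $k$ blocks
appears $k!$ times.

\subsection{Bounding the derivatives of a solution}

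\begin{lem}
\label{lem:key}
Let $f$, $g$ and $h$ satisfy \eqref{eq:ode}. Let $r$, $R$ and $M$ be
positive numbers such that $Mr \leq R$, and such that
$\nm{g_n} \leq M R^{-n}$ and $\nm{h_n} \leq R r^{-n}$ for all $n$. Then
$\nm{f^{(n+1)}} \leq M r^{-n}$ for all $n \geq 0$.
\end{lem}

\begin{proof}
For $n = 0$, we have $f^{(1)} = g_0$. Let $n \geq 1$, assume the bound for
all smaller indices, and put $w = (f,h)$. By \eqref{eq:polar} and
$Mr \leq R$, we have $\nm{w^{(j)}} \leq R r^{-j}$ for $1 \leq j \leq n$.
Since $f' = g \circ w$, the linear map
$f^{(n+1)}(x_1, \ldots, x_n, \cdot\,)$ is given by \eqref{eq:chain}. If the
$x_i$ lie in the unit ball then, by \eqref{eq:polar} applied to $g$, each
term of this sum has norm at most
\[
M R^{-k} \cdot R r^{-|I_1|} \cdots R r^{-|I_k|} = M r^{-n}.
\]
The ultrametric inequality gives the same bound for the sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:bound}]
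We may assume that $\Lambda_f(x)$ is finite. Define $r$, $M$ and $R$ by
\[
\log r = x + \alpha, \qquad
\log M = \Lambda_g\big(\Lambda_h(\log r)\big), \qquad
R = \max\big(Mr, \, e^{\Lambda_h(\log r)}\big),
\]
so that $\log(Mr) = \Lambda_f(x) \leq \nu$. At the point $\log(Mr)$, the
function $\Lambda_g$ takes its minimum value $\mu$. Whichever term gives the
maximum in $R$, we thus have $\Lambda_g(\log R) \leq \log M$. Also
$\Lambda_h(\log r) \leq \log R$. By \eqref{eq:Lambda}, these inequalities
give the hypotheses of Lemma~\ref{lem:key}. Now $f_0 = 0$ and, for
$n \geq 1$, Eq.~\eqref{eq:taylor} yields
\[
\nm{f_n} \, e^{nx} \leq \frac{\nm{f^{(n)}}}{\nm{n!}} \, e^{nx}
\leq M r^{1-n} e^{n(x+\alpha)} = Mr = e^{\Lambda_f(x)}. \qedhere
\]
\end{proof}

\end{document}
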